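# Sharp exponential bounds and finite-energy scattering for radial wave maps from ℝ^{2+1}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let N be a complete Riemannian manifold with curvature bounded by κ. We prove that smooth radial wave maps ℝ^{2+1} → N of finite energy E are global, and that the square of a critical spacetime norm is at most CE·exp(CκE), with C absolute. Exponential growth in E is necessary for every compact hyperbolic surface. We also determine the asymptotics with no decay assumption on the data: the solution approaches a free wave rotated by parallel transport along the initial curve. This gives a necessary and sufficient condition for scattering to a free wave.

## 1. Introduction

Let N be a smooth complete Riemannian manifold of dimension d ≥ 1 whose curvature tensor satisfies

$$|\mathrm{Rm}(X,Y)Z|\le\kappa|X||Y||Z|.$$

A radial wave map U(t,r), r = |x|, x ∈ ℝ², solves

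$$\nabla_tU_t=r^{-1}\nabla_r(rU_r),\qquad (U,U_t)|_{t=0}=(U_0,U_1).$$

We normalize the conserved energy as $E=\int_0^\infty(|U_t|^2+|U_r|^2)\,r\,dr$. Smooth data are called *classical* if U₀ is constant and U₁ = 0 outside a compact set.

### Previous results

- Christodoulou and Tahvildar-Zadeh [2, 3] proved global regularity, and decay for classical data, under a convexity condition on N. Struwe [10] proved global regularity for all compact targets. Zhou [12] also treats noncompact embedded targets, assuming bounds on the derivatives of a global frame and of the second fundamental form.
- Nahas [7] proved that, for compact N ⊂ ℝⁿ and classical radial data, U converges in Ḣ¹ to a free wave.
- For spheres and classical radial data, Chiodaroli, Krieger and Lührmann [1] bounded a scattering norm by a function of E. Their proof is by concentration compactness, and the function is not explicit.
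- Without symmetry, Krieger and Schlag [6] and Tao [11] obtained non-explicit bounds for hyperbolic targets. For compact targets, Sterbenz and Tataru [9] proved that a scattering norm is finite unless a harmonic map bubbles off, which gives linear behavior after a frequency-dependent renormalization. They remark that a constructive bound in terms of E does not seem to follow directly from their results.

### New results

Put u = t − r, v = t + r, and

$$A=r^{1/2}(U_t+U_r),\qquad B=r^{1/2}(U_t-U_r).$$

For a time interval I define, with sup ∅ = 0,

$$a(v)=\sup_{t\in I,\ t+r=v}|A|,\qquad b(u)=\sup_{t\in I,\ t-r=u}|B|,\qquad \|U\|_{S(I)}^2=\|a\|_{L^2(\mathbb R)}^2+\|b\|_{L^2(\mathbb R)}^2 .$$

This norm is scale invariant. It is an intrinsic analogue of the null-frame norms used frequency by frequency in [1], and it differs from the full norms of [1, 9]. It immediately controls local energy decay and the L² null form:

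$$\sup_{r>0}\ r\int_I(|U_t|^2+|U_r|^2)\,dt\le\|U\|_{S(I)}^2,\qquad \int_I\int_0^\infty|A|^2|B|^2\,dr\,dt\le\|U\|_{S(I)}^4 .$$

**Theorem 1 (explicit bound).** All smooth radial data of finite energy E have a unique global smooth solution, and

$$\|U\|_{S(\mathbb R)}^2\le C\,E\,e^{C\kappa E}.$$

The constant C is absolute. In particular it does not depend on N or d.

**Theorem 2 (sharpness).** Let N be a complete surface of constant curvature −κ < 0, for example a compact one. For every E ≥ 5/κ there are classical radial data of energy at most E with

$$\|U\|_{S(\mathbb R)}^2\ge c\,\kappa^{-1}e^{\kappa E/4},$$

where c > 0 is absolute.

For the asymptotics, let $P(r):\mathbb R^d\to T_{U_0(r)}N$ be an orthonormal frame parallel along the *initial curve* r ↦ U₀(r). Write ∂ = ∂_{t,x}.

**Theorem 3 (scattering).** Let U be as in Theorem 1.

**(a)** There is an orthonormal frame e(t,r) along U with e(0,r) = P(r), ∇ᵣe = 0, and ∇ₜe → 0 as r → ∞. There are radial ℝᵈ-valued free waves φ± of energy E such that

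$$\|\partial U(t)-e(t,\cdot)\,\partial\varphi_\pm(t)\|_{L^2(\mathbb R^2)}\to0\qquad(t\to\pm\infty).$$

In (b)–(d), let N ⊂ ℝⁿ have bounded second fundamental form, and regard P(r) as an n×d matrix.

**(b)** We have

$$\|\partial U(t)-P(|t|)\,\partial\varphi_\pm(t)\|_{L^2(\mathbb R^2)}\to0\qquad(t\to\pm\infty).$$

**(c)** Let V ⊂ ℝᵈ be the smallest subspace in which the derivatives of φ₊ take values a.e. The following are equivalent:

1. There is a finite-energy free wave W with ‖∂(U−W)(t)‖₂ → 0 as t → ∞.
2. There is a finite-energy free wave W with ‖∇ₓ(U−W)(t)‖₂ → 0 as t → ∞.
3. P(r)|_V converges as r → ∞.

In particular these hold whenever the initial curve has finite length, $\int_0^\infty|\partial_rU_0|\,dr<\infty$. No decay of U₁ beyond finite energy is needed.

**(d)** The length condition is optimal. Let N be compact and γ a unit-speed geodesic. Let h be any smooth radial function with ∇h ∈ L²(ℝ²) and h → ∞ as r → ∞. Then the conditions in (c) fail for the data (γ∘h, 0).

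Nahas's theorem is the case of (c) in which the data are classical, so that P is eventually constant. Taking h = ε log log(2+r²) in (d) shows that the rotation in (b) is necessary for every compact target, at arbitrarily small energy.

To my knowledge, the explicit bound, its sharpness, regularity under a curvature bound alone, and the asymptotics (b) and (c) are new. The examples in (d) are analogous to the one-dimensional examples of Keel and Tao [5].

### Method

We bound the solution pointwise using the Hardy–Littlewood maximal function of its radiation fields. A linear estimate (Lemma 6) does this wherever the pulled-back curvature is small. Pigeonholing over O(1+κE) scales (Lemma 7) shows that the curvature is small wherever the maximal function is smaller than an exponential threshold. Everywhere else the energy flux bound suffices.

We use null fluxes as in [2, 3], the radial gauge as in [10], and radiation fields in the sense of Friedlander [4]. No earlier global result on wave maps is used. Constants C and those implicit in ≲ are absolute unless indicated otherwise.

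## 2. The covariant system and an exterior estimate

Choose a smooth orthonormal frame along the axis, and extend it by parallel transport in r. The resulting frame e is smooth in (t,x) and radial. Write Uₜ = eψ₀, Uᵣ = eψ₁ and ∇ₜe = eΓ, where Γ is skew-symmetric. With Dₜ = ∂ₜ + Γ, the pair ψ = (ψ₀,ψ₁) satisfies

$$D_t\psi_0=r^{-1}\partial_r(r\psi_1),\qquad D_t\psi_1=\partial_r\psi_0. \tag{2.1}$$

From now on $A=r^{1/2}(\psi_0+\psi_1)$ and $B=r^{1/2}(\psi_0-\psi_1)$. Then (2.1) becomes

$$(D_t-\partial_r)A=-\frac{B}{2r},\qquad (D_t+\partial_r)B=\frac{A}{2r}. \tag{2.2}$$

The matrix F = ∂ᵣΓ = [∂ᵣ,Dₜ] represents Rm(Uᵣ,Uₜ) = ½Rm(Uₜ+Uᵣ, Uₜ−Uᵣ). Hence, in operator norm,

$$|F|\le\kappa|A||B|/r. \tag{2.3}$$

We also regard (2.1) as a linear system for a given skew Γ, with energy and S-norm defined as before.

Let $\mathcal E(t,r)=\frac12\int_0^r(|A|^2+|B|^2)(t,\rho)\,d\rho$. By (2.2) and skew-symmetry,

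$$\partial_v\mathcal E=\tfrac12|A|^2,\qquad \partial_u\mathcal E=-\tfrac12|B|^2. \tag{2.4}$$

Consider a solution of energy E defined for all t. Since 0 ≤ 𝓔 ≤ E, we have the *flux bounds*: ∫|A|²dr ≤ E along each outgoing ray u = const, and ∫|B|²dr ≤ E along each incoming ray v = const. Therefore

$$\alpha(t,r)=\int_r^\infty|B(t+r-\rho,\rho)|\frac{d\rho}{2\rho},\qquad \beta(t,r)=\int_r^\infty|A(t-r+\rho,\rho)|\frac{d\rho}{2\rho}$$

are continuous for r > 0, and

$$\alpha,\ \beta\le\tfrac12(E/r)^{1/2}. \tag{2.5}$$

Time reversal exchanges the roles of A and B, and of α and β. We often give an argument for only one of the two.

The next lemma improves (2.5) at most scales.

**Lemma 4.** Let Λ > 0 and $z(r)=\sup_{|t|\le r+\Lambda}\max(\alpha,\beta)(t,r)$. Then

$$\sum_{j\ge0}2^j\Lambda\;z(2^j\Lambda)^2\lesssim E .$$

*Proof.* Fix R ≥ Λ, and put

$$w(x)=\max(x/R,R/x)^{1/4},\qquad c_R^2=\int_0^\infty w(x)^{-2}|\psi(0,x)|^2x\,dx .$$

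The sum of $c_R^2$ over R = 2ʲΛ is O(E). So it suffices to prove

$$\beta(t,R)\lesssim R^{-1/2}c_R+R^{-1}(\Lambda E)^{1/2}\qquad(|t|\le R+\Lambda). \tag{2.6}$$

Use square brackets for functions of (u,v). By (2.4), for x,y > 0 the number 𝓔[−x,y] lies between 𝓔(0,min(x,y)) and 𝓔(0,max(x,y)). Using (2.4) again,

$$\int_x^{2x}|B[-x',y]|^2dx'+\int_y^{2y}|A[-x,y']|^2dy'\le4\big(\mathcal E(0,2\max(x,y))-\mathcal E(0,\min(x,y))\big).$$

The right side is $\lesssim c_R^2w(x)^2w(y)^2$. Applying Cauchy–Schwarz on dyadic intervals and summing gives

$$\int_{-3R}^0|B[u',v]|\,du'\lesssim R^{1/2}c_R\,w(v)\quad(v>0),\qquad \int_0^\infty\frac{|A[-3R,v]|}{R+v}\,dv\lesssim R^{-1/2}c_R. \tag{2.7}$$

Now set u = t − R ∈ [−3R,Λ], so that

$$\beta(t,R)=\int_{t+R}^\infty\frac{|A[u,v]|}{2(v-u)}\,dv .$$

On the range of integration, v ≥ −Λ and v − u ≥ max(2R, v−R) ≥ (R+v)/2. By the flux bound, the part v ≤ Λ contributes $O(R^{-1}(\Lambda E)^{1/2})$. For the remaining v, equation (2.2) gives

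$$|A[u,v]|\le|A[-3R,v]|+\frac1{R+v}\int_{-3R}^{\Lambda}|B[u',v]|\,du' .$$

The integral over 0 ≤ u′ ≤ Λ is at most $(2\Lambda E)^{1/2}$. Combining this with (2.7) and $\int_0^\infty w(v)(R+v)^{-2}dv\lesssim R^{-1}$ proves (2.6). ∎

## 3. A pointwise linear estimate

Call a pair (ψ₀,ψ₁) of functions of r *regular* if ψ₀(|x|) and ψ₁(|x|)x/|x| belong to $C_c^\infty(\mathbb R^2)$.

Let J be a compact time interval. Let Γ be smooth, radial and skew on J×ℝ², and **set Γ = 0 for t ∉ J**. In the unknowns ψ₀ and ψ₁x/|x|, (2.1) is a linear symmetric hyperbolic system. So regular data at any time give a solution for all t ∈ ℝ. It is regular at each time, continuous in t, and smooth up to the boundary in each of the three time slabs. We call such solutions *admissible*. On either side of J, ψ = (φₜ,φᵣ) for a radial free wave φ with $C_c^\infty$ data.

A wave map on J with classical data extends in this way to an admissible solution. The extension still satisfies (2.3), because F = 0 outside J.

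Let ψ be admissible. Define A♭ and B♭ by

$$(D_t-\partial_r)A^\flat=-\frac B{2r},\qquad (D_t+\partial_r)B^\flat=\frac A{2r},$$

with A♭ → 0 as r → ∞ along incoming rays, and B♭ → 0 as r → ∞ along outgoing rays. Since Γ is skew,

$$|A^\flat|\le\alpha,\qquad|B^\flat|\le\beta,\qquad |A-A^\flat|=f_-(t+r),\qquad |B-B^\flat|=f_+(t-r). \tag{3.1}$$

Here f₋ and f₊ are the limits of |A| and |B| along the rays. By Fatou's lemma, ‖f±‖₂² ≤ 2E. Put

$$f=f_++f_-,\qquad Z(s)=\sup_{r>0,\ |t-s|\le r}\max(|A^\flat|,|B^\flat|)(t,r),\qquad G=Z+f .$$

Then

$$|A(t,r)|\le G(t+r),\qquad |B(t,r)|\le G(t-r),\qquad \|\psi\|_{S(\mathbb R)}^2\le2\|G\|_2^2. \tag{3.2}$$

Let M be the centered Hardy–Littlewood maximal operator on ℝ. Averaging Z over [t−r,t+r] gives

$$\max(|A^\flat|,|B^\flat|)(t,r)\le(1+|t|/r)\,MG(0). \tag{3.3}$$

**Lemma 5.** For an admissible solution, Z ∈ L²(ℝ).

*Proof.* Constants in this proof depend on ψ. Outside J, the functions ∂φ, (t∂ₜ+r∂ᵣ)φ and (xᵢ∂ₜ+t∂ᵢ)φ are free waves with $C_c^\infty$ data. Hence they are $O((1+|t|+r)^{-1/2})$. Since

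$$(t\pm r)(\partial_t\pm\partial_r)=(t\partial_t+r\partial_r)\pm(r\partial_t+t\partial_r),$$

we obtain

$$|A|\lesssim\frac{\min(1,r^{1/2})}{1+|t+r|},\qquad |B|\lesssim\frac{\min(1,r^{1/2})}{1+|t-r|}.$$

These bounds also hold on J, by compact support. Integrating them along rays gives α + β ≲ log(2+|t|+r)/(1+|t|+r). Thus Z(s) ≲ log(2+|s|)/(1+|s|). ∎

For a parameter H ≥ 2, set K = H³, Λ = 3K, and

$$\Omega=\{(t,r):\ r\ge1/H,\ \min(|t-r|,|t+r|)\le\Lambda\},\qquad \mathcal F=\iint_\Omega|F|\,dr\,dt .$$

Write μ = MG(0) and ν = Mf(0).

**Lemma 6.** For every admissible solution and every |t₀| ≤ 1,

$$\max(|A^\flat|,|B^\flat|)(t_0,1)\le CH^{-1/2}\mu+C_H(\nu+\mathcal F\mu).$$

Here C is absolute and $C_H$ depends only on H. Condition (2.3) is not assumed.

*Proof.* Write Err for any quantity bounded by $C_H(\nu+\mathcal F\mu)$. Let

$$Q=\{|t|\le2K,\ 1/H\le r\le K\}.$$

Both rays from any point of Q toward larger r stay in Ω. A time-dependent rotation of the frame changes none of the quantities in the statement, so we may assume Γ(t,1) = 0. Then on Q,

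$$|\Gamma(t,r)|\le\omega(t):=\int_{1/H}^K|F(t,\rho)|\,d\rho,\qquad\int_{-2K}^{2K}\omega\,dt\le\mathcal F. \tag{3.4}$$

*Step 1: A♭ and B♭ vary slowly at radius K.* By (2.2), DₜA = ½(Dₜ+∂ᵣ)A − B/(4r). Commuting Dₜ with the equation for B♭ therefore gives

$$(D_t+\partial_r)\Big(D_tB^\flat-\frac A{4r}\Big)=\frac A{4r^2}-\frac B{8r^2}+FB^\flat. \tag{3.5}$$

We check that (3.5) can be integrated from infinity. To the future of J,

$$B^\flat(t,r)=-\int_r^\infty A(t-r+\rho,\rho)\frac{d\rho}{2\rho}.$$

There all time derivatives of ψ are finite-energy free solutions and obey flux bounds. So we may differentiate under the integral, and $D_tB^\flat=O(r^{-1/2})$. At earlier times B♭ is piecewise smooth, by its transport equation. Moreover DₜB♭ = A/(2r) − ∂ᵣB♭ is continuous across the endpoints of J. Finally, A is bounded. Hence

$$|D_tB^\flat(t,K)|\le\frac{|A(t,K)|}{4K}+\int_K^\infty\Big(\frac{|A|+|B|}{4\rho^2}+|F||B^\flat|\Big)(t-K+\rho,\rho)\,d\rho .$$

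Let |t| ≤ 2K. On this ray |t−K+ρ| ≤ 4ρ, so |A♭|, |B♭| ≤ 5μ by (3.3). Using (3.1),

$$|D_tB^\flat(t,K)|\lesssim\frac{\mu+f(t+K)+f(t-K)}K+\int_K^\infty\frac{f(t-K+2\rho)}{\rho^2}\,d\rho+\mu\int_K^\infty|F|(t-K+\rho,\rho)\,d\rho .$$

The first integral is O(ν/K), by dyadic decomposition in ρ. Integrate in t, and use (3.4) to replace Dₜ by ∂ₜ. For |t₁|, |t₂| ≤ 2K this gives

$$|B^\flat(t_2,K)-B^\flat(t_1,K)|\le C\mu|t_2-t_1|/K+\mathrm{Err}. \tag{3.6}$$

The same holds for A♭.

*Step 2: propagation to radius 1.* Write

$$(\partial_t+\partial_r)B^\flat=\frac{A^\flat}{2r}+\Big(\frac{A-A^\flat}{2r}-\Gamma B^\flat\Big).$$

Along any outgoing segment in Q, the integral of the norm of the bracket is Err. For its first term this holds because |A−A♭| = f₋(u+2r). For its second term it follows from (3.3) and (3.4). The symmetric statement holds for A♭.

Fix |h| ≤ 2H, so that |h| ≤ K. For 1 ≤ r ≤ K put

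$$\Delta(r)=\sup_{|t|\le r}\max\big(|A^\flat(t+h,r)-A^\flat(t,r)|,\ |B^\flat(t+h,r)-B^\flat(t,r)|\big).$$

Integrating along rays and their translates by h gives

$$\Delta(r)\le\Delta(K)+\mathrm{Err}+\int_r^K\Delta(\rho)\frac{d\rho}{2\rho}.$$

By Gronwall's inequality and (3.6),

$$\Delta(1)\le K^{1/2}(\Delta(K)+\mathrm{Err})\le C\mu HK^{-1/2}+\mathrm{Err}=CH^{-1/2}\mu+\mathrm{Err}. \tag{3.7}$$

*Step 3: time averages at radius 1 are small.* Fix $0\le\chi\in C_c^\infty(-1,1)$ with integral 1. Put $\bar\psi(r)=\int H^{-1}\chi(t/H)\psi(t,r)\,dt$. By (3.2) and (3.4),

$$\frac1H\int_{-H}^H|\psi(t,r)|\,dt\lesssim r^{-1/2}\mu\quad(r\le H),\qquad \int_{-H}^H\int_{1/H}^H|\Gamma\psi|\,dr\,dt\le C_H\mathcal F\mu .$$

Average (2.1) in t and integrate by parts in t. Integrate the second equation over 1 ≤ r ≤ H. Multiply the first by r and integrate it over 1/H ≤ r ≤ 1. We obtain

$$|\bar\psi_0(1)|\le|\bar\psi_0(H)|+\frac{C\mu}H\int_1^Hr^{-1/2}dr+\mathrm{Err}\le CH^{-1/2}\mu+\mathrm{Err},$$

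$$|\bar\psi_1(1)|\le\frac1H|\bar\psi_1(1/H)|+\frac{C\mu}H\int_{1/H}^1r^{1/2}dr+\mathrm{Err}\le CH^{-1/2}\mu+\mathrm{Err}.$$

The averages of A(·,1) and B(·,1) therefore obey a bound of the same form. By (3.1), they differ from the averages of A♭(·,1) and B♭(·,1) by O(ν). By (3.7) with h = t − t₀, the latter averages differ from the values at t₀ by at most $CH^{-1/2}\mu+\mathrm{Err}$. ∎

Let $\theta=1/(2\|M\|_{L^2\to L^2})$. **Fix H**, once and for all, so that $CH^{-1/2}\le\theta/2$ in Lemma 6. Then fix δ₀ > 0 with $C_H\delta_0\le\theta/2$. These are absolute constants, and

$$\mathcal F\le\delta_0\quad\Longrightarrow\quad\sup_{|t|\le1}\max(|A^\flat|,|B^\flat|)(t,1)\le\theta\mu+C\nu. \tag{3.8}$$

## 4. The a priori bound

**Lemma 7.** Let ψ be admissible, of energy E, and satisfy (2.3). There is an absolute C₁ such that

$$\mathcal F\le C_1\kappa E\qquad\text{and}\qquad\mathcal F\le C_1\kappa\Big(\frac E\ell+8^\ell\nu^2\Big)\quad\text{for every integer }\ell\ge1 .$$

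*Proof.* Let z be as in Lemma 4, with Λ = 3H³, and put z₀ = z(1/H). On an outgoing ray with |u| ≤ Λ, (3.1) gives |B| ≤ f(u) + z₀ for r ≥ 1/H. By (2.3), the integral of |F| over that part of the ray is at most 2κz₀(f(u)+z₀). Incoming rays are symmetric. Hence

$$\mathcal F\lesssim\kappa z_0\Big(z_0+\int_{-\Lambda}^\Lambda f\Big). \tag{4.1}$$

The first assertion follows from (2.5) and ‖f‖₂² ≲ E.

By Lemma 4, there is R = 2ʲΛ with 0 ≤ j < ℓ and Rz(R)² ≲ E/ℓ. For 1/H ≤ r ≤ R and |t| ≤ r + Λ, (3.1) gives

$$\beta(t,r)\le z(R)+\int_r^R\big(f(t-r+2\rho)+z(\rho)\big)\frac{d\rho}{2\rho}.$$

The argument of f lies in [−3R,3R]. Together with the symmetric bound for α, this yields

$$z(r)\le z(R)+CR\nu+\int_r^Rz(\rho)\frac{d\rho}{2\rho}.$$

By Gronwall's inequality,

$$z_0\le(HR)^{1/2}\big(z(R)+CR\nu\big)\lesssim(E/\ell)^{1/2}+2^{3\ell/2}\nu .$$

Insert this and $\int_{-\Lambda}^\Lambda f\lesssim\nu$ into (4.1). ∎

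Set ε₀ = δ₀/C₁.

**Proposition 8.** Let ψ be admissible, of energy E, and satisfy (2.3).

(i) We have $\|\psi\|_{S(\mathbb R)}^2\le CEe^{C\kappa E}$.

(ii) If κE ≤ ε₀, then every admissible solution $\tilde\psi$ of (2.1) with the same Γ satisfies $\|\tilde\psi\|_{S(\mathbb R)}^2\lesssim\tilde E$, where $\tilde E$ is its energy.

*Proof.* (i) Take ℓ = 1 + ⌈2C₁κE/δ₀⌉. We claim that

$$\sup_{|t|\le1}\max(|A^\flat|,|B^\flat|)(t,1)\le\theta\mu+C4^\ell\nu. \tag{4.2}$$

If $8^\ell\nu^2\le E/\ell$, then 𝓕 ≤ δ₀ by Lemma 7, and (3.8) applies. Otherwise $E^{1/2}\le(\ell8^\ell)^{1/2}\nu\le4^\ell\nu$, and (4.2) follows from (2.5) and (3.1).

For s ∈ ℝ and λ > 0, replace (ψ,Γ) by λ(ψ,Γ)(s+λt,λr). This preserves admissibility, the energy and (2.3). Apart from the change of variables, it multiplies A♭, B♭, f and Z by $\lambda^{1/2}$. Applying (4.2) for all s and λ gives

$$Z(s)\le\theta\,M(Z+f)(s)+C4^\ell Mf(s)\qquad(s\in\mathbb R).$$

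Thus $\|Z\|_2\le\frac12\|Z\|_2+C4^\ell\|f\|_2$. By Lemma 5 we may absorb the first term. Now (3.2) proves (i).

(ii) By Lemma 7, 𝓕 ≤ δ₀ after every translation and rescaling. So (3.8) applies to $\tilde\psi$ at all positions and scales. Conclude as in (i). ∎

## 5. Proof of Theorem 1

We use the standard local theory (see [8]). Classical data have a unique local smooth solution, with finite speed of propagation, and it is radial if the data are. The solution continues past a finite time T if $\partial U\in L^1([0,T);L^\infty)$. For noncompact N, this condition and completeness keep U in a compact subset of N, so the usual semilinear continuation criterion applies.

We also use *truncation*. Given smooth radial data and R, σ > 0, choose a smooth q with q(r) = r for r ≤ R, 0 ≤ q′ ≤ 1, and q′ = 0 for r ≥ R + σ. Then (U₀∘q, q′·U₁∘q) are classical data that agree with the given data on r ≤ R. Their energy tends to the original energy in that ball as σ → 0.

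### Step 1: classical data with κE small

Let U be smooth on J = [0,T], with κE ≤ ε₀. By Proposition 8, $\|\psi\|_{S(J)}\lesssim E^{1/2}$.

Put ψ′ = Dₜψ and $X=\|\psi'\|_{S(J)}<\infty$. We may assume E, X > 0. On J, ψ′ solves (2.1) with source (−Fψ₁, −Fψ₀). Both ψ′ and the source are regular at each time. Duhamel's formula, Minkowski's inequality and Proposition 8(ii) give

$$X\lesssim\|\psi'(0)\|_{L^2(rdr)}+\|F\psi\|_{L^1_tL^2(rdr)}. \tag{5.1}$$

All time norms in this step are over J.

By (2.1),

$$\partial_r\psi_0=\psi_1',\qquad \partial_r\psi_1=\psi_0'-\int_0^1\lambda\,\psi_0'(t,\lambda r)\,d\lambda .$$

Hence $\|\partial_r\psi(t)\|_{L^2(rdr)}\lesssim X$ and $\|\partial_r\psi(\cdot,r)\|_{L^2_t}\lesssim r^{-1/2}X$. Also $\|\psi(\cdot,r)\|_{L^2_t}\lesssim r^{-1/2}E^{1/2}$. The fundamental theorem of calculus now gives, for every R > 0,

$$r|\psi|^2\lesssim E^{1/2}X,\qquad\|\psi\|_{L^2_tL^\infty(r\le R)}\lesssim R^{-1/2}E^{1/2}+R^{1/2}X. \tag{5.2}$$

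Choose $R=E^{1/2}/X$. Since |F| ≲ κ|ψ|²,

$$\|F\psi\|_{L^1_tL^2(r\le R;\,rdr)}\lesssim\kappa\|\psi\|^2_{L^2_tL^\infty(r\le R)}E^{1/2}\lesssim\kappa EX .$$

For r ≥ R we use (2.3) and (5.2) in the form

$$r^{1/2}|F\psi|\lesssim\kappa(E^{1/2}X)^{1/2}\,\frac{a(t+r)\,b(t-r)}{r}.$$

If I is a time interval of length ρ and 5I its concentric dilate, Cauchy–Schwarz and a change to null coordinates give

$$\int_I\|a(t+r)b(t-r)\|_{L^2(\rho\le r\le2\rho;\,dr)}\,dt\le\rho^{1/2}\|a\|_{L^2(5I)}\|b\|_{L^2(5I)}.$$

The sum over a partition of ℝ into such intervals is $O(\rho^{1/2}E)$. Summing over ρ = 2ᵏR, k ≥ 0, we obtain

$$\|F\psi\|_{L^1_tL^2(r\ge R;\,rdr)}\lesssim\kappa(E^{1/2}X)^{1/2}R^{-1/2}E=\kappa EX .$$

So there is an absolute ε₁ ∈ (0,ε₀] such that, when κE ≤ ε₁, (5.1) gives $X\lesssim\|\psi'(0)\|_{L^2(rdr)}$ uniformly in T. Then (5.2) with R = 1 bounds ∂U in $L^1_tL^\infty_x$ on bounded time intervals. By the continuation criterion and time reversal, U is global.

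### Step 2: arbitrary classical data

Suppose the maximal forward time of existence T is finite. Proposition 8(i) on compact subintervals, with monotone convergence, gives $\|U\|_{S([0,T))}<\infty$. Since

$$\mathcal E(t,r)\le\frac12\int_t^{t+r}a^2+\frac12\int_{t-r}^tb^2,$$

there is r₀ > 0 with κ𝓔(t,r₀) ≤ ε₁/2 for all t ∈ [0,T).

Pick t₀ ∈ [0,T) with T − t₀ < r₀/4, and truncate the data at time t₀ outside radius r₀. By Step 1 the truncated solution is global. By finite speed of propagation, ∂U is bounded on [t₀,T)×{r ≤ r₀/2}.

From a point with t₀ ≤ t < T and r ≥ r₀/2, follow the two rays back to time t₀. They stay in r ≥ r₀/4. By (2.2) and the flux bounds, |A| and |B| change along their respective rays by at most $(E/r_0)^{1/2}$.

Thus ∂U is bounded on [t₀,T)×ℝ², contradicting maximality. The same argument applies backward in time. So U is global, and Proposition 8(i) gives the stated bound.

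### Step 3: smooth finite-energy data

Truncate at radius k, with energy at most E + 1/k. The resulting global solutions agree on the increasing cones |t| + r ≤ k. They define the unique global smooth solution U, whose energy is conserved by (2.4). Restrict the suprema defining a and b to these cones and let k → ∞. Monotone convergence gives the bound for U. ∎

## 6. Proof of Theorem 2

Multiplying the metric of N by a constant multiplies both E and $\|U\|_S^2$ by that constant, and divides κ by it. So assume κ = 1. The covering map ℍ² → N is a local isometry, so it suffices to treat ℍ².

Use coordinates (p,y) on ℍ² with metric $e^{-2y}dp^2+dy^2$. The wave map equations are

$$\partial_t(e^{-2y}p_t)=r^{-1}\partial_r(re^{-2y}p_r),\qquad y_{tt}-\Delta y=-e^{-2y}(p_t^2-p_r^2).$$

For p = t and y = y(r), they reduce to Liouville's equation $\Delta y=e^{-2y}$. This has the smooth solution

$$y=\log\frac{1+r^2}2 .$$

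For this wave map Uₜ ⊥ Uᵣ, with |Uₜ| = 2/(1+r²) and |Uᵣ| = 2r/(1+r²). Consequently

$$|A|^2=|B|^2=\frac{4r}{1+r^2},\qquad\mathcal E(0,R)=2\log(1+R^2).$$

Given E ≥ 5, define R by 2 log(1+R²) = E − 1. Then R ≥ 2 and $R\gtrsim e^{E/4}$. Truncate the data outside radius R so that the energy is at most E.

The new solution agrees with the explicit one on |t| + r ≤ R. In particular |A|² = |B|² = 2 at r = 1 for |t| ≤ R − 1. Therefore

$$\|U\|_{S(\mathbb R)}^2\ge8(R-1)\gtrsim e^{E/4}.\qquad∎$$

The same example shows that the local energy decay norm alone can be exponentially large.

## 7. Proof of Theorem 3

We treat t → +∞; the other direction is symmetric. By Theorem 1, the functions a and b associated with I = ℝ belong to L².

### The frame

Start with the frame of Section 2, chosen so that e(0,r) = P(r). By (2.3), $\int_r^\infty|F|\,d\rho\le\kappa E/r$. So Γ(t,∞) exists and is continuous in t. Replace e by eg(t), where g′ = −Γ(t,∞)g and g(0) = Id. The new frame is C¹, it has the properties listed in (a), and

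$$\Gamma(t,r)=-\int_r^\infty F(t,\rho)\,d\rho .$$

For t ≥ L ≥ 0, put $\omega_L(t)=\int_{t-L}^\infty|F(t,\rho)|\,d\rho$. This bounds |Γ(t,r)| for r ≥ t − L. By (2.3) and Hilbert's integral inequality,

$$\int_L^\infty\omega_L\,dt\le\kappa\iint_{u\le L\le v}\frac{a(v)b(u)}{v-u}\,du\,dv\le\pi\kappa\|a\|_2\|b\|_2<\infty. \tag{7.1}$$

### Proof of (a)

Fix u with b(u) < ∞. Then

$$\frac d{dt}B(t,t-u)=\frac A{2r}-\Gamma B .$$

The right side is integrable near t = ∞, by (2.5) and by (7.1) with L = |u|. So B(t,t−u) has a limit 𝓑(u).

Extend B by zero to r ≤ 0. Dominated convergence, with dominating function b, and the definition of a give

$$\|B(t,t-\cdot)-\mathcal B\|_{L^2(\mathbb R)}\to0,\qquad\|A(t)\|_{L^2(dr)}\le\|a\|_{L^2(t,\infty)}\to0. \tag{7.2}$$

In particular ‖𝓑‖₂² = 2E.

Every L² function is the radiation field of a radial free wave. We recall a short proof of this classical fact. Apply (7.2) with N = ℝ. By density, it defines a linear map 𝓡: φ ↦ 𝓑 on all radial finite-energy free waves, for which (7.2) holds and ‖𝓡φ‖₂² = 2E(φ). The range of 𝓡 is closed and translation invariant. Compactly supported data give a nonzero element of the range that vanishes on a half-line. The Fourier transform of such a function is nonzero a.e., so its translates span a dense subspace of L². Hence 𝓡 is onto.

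Choose φ₊ componentwise with 𝓡φ₊ = 𝓑. Comparing (7.2) for U and for φ₊ proves (a).

### Proof of (b)

Constants may now depend on the second fundamental form II. As matrices,

$$\partial_te=e\Gamma+\mathrm{II}(U_t,e),\qquad\partial_re=\mathrm{II}(U_r,e).$$

Fix L > 0 and let t > 2L. Integrate from the point (0,t) to (t,t), and then radially. For |r−t| ≤ L this gives

$$|e(t,r)-P(t)|\lesssim\int_0^t|\Gamma(\tau,t)|\,d\tau+\int_0^t|U_t(\tau,t)|\,d\tau+\int_{t-L}^{t+L}|U_r(t,\rho)|\,d\rho .$$

All three terms tend to zero as t → ∞:

- For 0 ≤ τ ≤ t we have |Γ(τ,t)| ≤ min(ω₀(τ), κE/t). So the first term tends to zero by (7.1) and dominated convergence.
- The second term is at most $t^{-1/2}\int_{-2t}^{2t}(a+b)$. This tends to zero because a + b ∈ L².
- The third term is at most $(2LE/(t-L))^{1/2}$.

By (7.2), the energy of φ₊ in the region |r−t| > L tends to $\frac12\int_{|u|>L}|\mathcal B|^2$. Letting t → ∞ and then L → ∞, we find

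$$\|(e(t,\cdot)-P(t))\,\partial\varphi_+(t)\|_{L^2}\to0 .$$

Together with (a), this proves (b).

### Proof of (c)

Suppose P(r)|_V converges to $P_\infty$. After subtracting a constant, φ₊ takes values in V. By (b), condition 1 holds with $W=P_\infty\varphi_+$. Clearly condition 1 implies condition 2.

Assume condition 2. Averaging over rotations of ℝ², we may take W radial. By (b) and (7.2),

$$P(t)\mathcal B\to\mathcal RW\quad\text{in }L^2(\mathbb R).$$

Hence P(t)ξ converges for every vector ξ = ∫η𝓑 du with η a scalar L² function. These vectors form a subspace of ℝᵈ. A vector ζ is orthogonal to it exactly when 𝓡(ζ·φ₊) = 0, that is, when ζ·φ₊ is constant. So this subspace is V, and condition 3 follows.

Finally, |P′(r)| ≲ |∂ᵣU₀(r)|. So P converges if the initial curve has finite length.

### Proof of (d)

The solution is U = γ∘w, where w is the scalar free wave with data (h,0). Take a parallel orthonormal frame along γ whose first vector is γ′, and compose it with w. This is a frame as in (a), with Γ = 0.

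Let ξ₁ be the first basis vector of ℝᵈ. Then φ₊ = wξ₁ up to a constant, V = ℝξ₁, and P(r)ξ₁ = γ′(h(r)).

Suppose P(r)ξ₁ converged. Since h is continuous and tends to infinity, γ′(s) would converge to a unit vector of ℝⁿ as s → ∞. Then γ would be unbounded, contradicting the compactness of N. So condition 3 of (c) fails. ∎
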